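\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the chromatic threshold theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic threshold $\delta_\chi(H)$ is the minimum degree density above
which $H$-free graphs have bounded chromatic number. Allen, B\"ottcher,
Griffiths, Kohayakawa and Morris showed that if $\chi(H)=r\ge3$, then it is one
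of $\frac{r-3}{r-2}$, $\frac{2r-5}{2r-3}$ and $\frac{r-2}{r-1}$, and they
identified the graphs which take each value. We give a short proof of their
theorem in full. It needs no regularity lemma, no VC-dimension and no topology,
and the only combinatorial result it quotes is Ramsey's theorem. It also bounds
the chromatic number by $\exp(\gamma^{-c(H)})$ when the minimum degree density
exceeds the threshold by~$\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Forbidding a subgraph which contains a cycle puts no bound on the chromatic
number, because there are graphs whose girth and chromatic number are both
large~\cite{Erd59}. Such graphs are sparse, and in 1973 Erd\H{o}s and
Simonovits~\cite{ES} asked what changes when every vertex has linear degree.
The answer is measured by the \emph{chromatic threshold} $\delta_\chi(H)$. This
is the infimum of those $d>0$ for which the $H$-free graphs $G$ with
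$\delta(G)\ge d|G|$ have bounded chromatic number.

A construction of Hajnal (see~\cite{ES}) and a theorem of Thomassen~\cite{Tho02}
give $\delta_\chi(K_3)=\frac13$. Thomassen~\cite{Tho07} also showed that longer
odd cycles have threshold zero, and larger cliques were settled by Goddard and
Lyle~\cite{GL} and by Nikiforov~\cite{Nik}. After work on general graphs by
Lyle~\cite{Lyle} and by {\L}uczak and Thomass\'e~\cite{LT}, the problem was solved
by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}. Later
developments are surveyed in~\cite{HL}.

Their answer depends on how $H$ splits into a forest and independent sets. Let
$\chi(H)=r\ge3$. The \emph{decomposition family} $\cM(H)$ consists of the graphs
induced by two colour classes of a proper $r$-colouring of $H$. So $\cM(H)$
contains a forest exactly when there is a partition
\begin{equation}\label{eq:partition}
 V(H)=V(F)\cup U_1\cup\dots\cup U_{r-2}
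\end{equation}
in which $F$ is an induced forest and each $U_i$ is independent. The graph $H$
is \emph{$r$-near-acyclic} if the partition can be chosen so that no vertex of
$U_{r-2}$ has neighbours in both colour classes of a component of $F$.
Equivalently, every odd cycle of $H[V(F)\cup U_{r-2}]$ has at least two vertices
in $U_{r-2}$. As in~\cite{ABGKM}, we name the three possible values
\[
 \theta(H):=\frac{r-3}{r-2}\quad<\quad\lambda(H):=\frac{2r-5}{2r-3}
 \quad<\quad\pi(H):=\frac{r-2}{r-1}.
\]

\begin{theorem}[Allen, B\"ottcher, Griffiths, Kohayakawa and Morris]\label{thm:main}
If $\chi(H)=r\ge3$, then
\[
\delta_\chi(H)=
\begin{cases}
 \theta(H)&\text{if $H$ is $r$-near-acyclic,}\\
 \lambda(H)&\text{if $\cM(H)$ contains a forest but $H$ is not $r$-near-acyclic,}\\
 \pi(H)&\text{if $\cM(H)$ contains no forest.}
\end{cases}
\]
\end{theorem}

The upper bounds in~\cite{ABGKM} combine Szemer\'edi's Regularity Lemma, an
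extension of the paired VC-dimension method of~\cite{LT}, and an embedding
theorem for Zykov graphs. The lower bound $\lambda(H)$ rests on the Borsuk--Ulam
Theorem. Simpler arguments have since been found for parts of the theorem.
Bourneuf, Charbit and Thomass\'e~\cite{BCT} deduced the upper bound for the
triangle in a few lines from their Dense Neighborhood Lemma. Closest to the
present work, Gishboliner and Wei~\cite{GW} characterised the uniform
hypergraphs of threshold zero, and thereby reproved the characterisation of the
graphs with $\delta_\chi(H)=0$. They use the weak regularity lemma of Frieze and
Kannan~\cite{FK} for the upper bound, and shift graphs for the lower bound. Their
theorem does not address the values of positive thresholds.

We shall prove the whole of Theorem~\ref{thm:main} by elementary means. All
three upper bounds, for every $r$, come from two statements, neither of which
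involves the minimum degree. The first (Proposition~\ref{prop:fold}) says that,
once a subgraph of bounded chromatic number is set aside, an $H$-free graph
admits few homomorphisms from $H$ which fold the trees of an induced forest
onto prescribed edges. The second (Proposition~\ref{prop:balanced}) says that a
graph of large chromatic number has a random edge $xy$ such that, in any fixed
set, $x$ and $y$ typically have almost the same number of neighbours. Its proof
is one use of the pigeonhole principle per edge, followed by the
Cauchy--Schwarz inequality. It allows us to exchange $y$ for $x$ when counting
homomorphisms, and what remains is a greedy count of cliques.

Several ingredients have earlier sources. Proposition~\ref{prop:fold} develops
the averaging and degeneracy arguments of~\cite[Sections~3 and~5]{ABGKM}; the
sparseness of digraphs which avoid a tree is also used in~\cite{GW}. Colouring
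vertices so that those of one colour behave alike appears in~\cite{BCT,GW}, and
Proposition~\ref{prop:balanced} is akin to weak regularity in the form studied
by Lov\'asz and Szegedy~\cite{LS}. Our lower bound graphs have the layout of
those in~\cite{ABGKM,LT}, with a shift graph in place of the Borsuk graph as
in~\cite{GW}. The main new points are Proposition~\ref{prop:balanced}, the way
it is used in Section~\ref{sec:proof}, and an attachment rule for shift graphs
which attains the sharp value $\lambda(H)$.

\smallskip
\noindent\textbf{Organisation.}
Section~\ref{sec:tools} contains two standard tools, with proofs, and our
notation. The lower bounds are proved in Section~\ref{sec:shift}. The two
propositions just described occupy Sections~\ref{sec:fold} and~\ref{sec:orth},
and in Section~\ref{sec:proof} we derive the upper bounds from them. We end in
Section~\ref{sec:open} with a question about the bound obtained.

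\section{Tools}\label{sec:tools}

Our first tool is the usual counting form of a theorem of Erd\H{o}s~\cite{Erd64}
on complete partite hypergraphs.

\begin{fact}\label{fact:copies}
Let $\cE$ be an event determined by independent random variables
$\xi_1,\dots,\xi_k$. Take $t$ copies of each $\xi_i$, all $kt$ of them
independent, and let $\cE^*$ be the event that $\cE$ holds for every choice of
one copy of each variable. Then $\Prob(\cE^*)\ge\Prob(\cE)^{t^k}$.
\end{fact}

\begin{proof}
Suppose that an event of probability $q$ is determined by independent variables
$\xi$ and~$\omega$, and let $q(\omega)$ be its probability given $\omega$. The
probability that it holds for each of $t$ independent copies of $\xi$, with the
same $\omega$, is $\Exp\,q(\omega)^t\ge q^t$, by convexity. Apply this to
$\xi_1,\dots,\xi_k$ in turn, letting $\omega$ consist of all the other variables
and copies present.
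\end{proof}

The second is a well-known extension (see~\cite{NZ}) of the theorem of
Erd\H{o}s on girth and chromatic number, which is the case $\Gamma=K_{c+1}$.

\begin{lemma}\label{lem:girth}
Let $c,t\in\NN$, and let $\Gamma$ be a graph with $\chi(\Gamma)>c$. There is a
graph $J$ of girth greater than $t$, with $\chi(J)>c$, which has a homomorphism
to $\Gamma$.
\end{lemma}

\begin{proof}
Replace each vertex of $\Gamma$ by a class of $m$ vertices, where $m$ is large.
Between classes which correspond to an edge of $\Gamma$, join each pair
independently with probability $8c^2/m$. The expected number of cycles of length
at most $t$ is at most $\sum_{j\le t}(8c^2|\Gamma|)^j$, so with probability
$1-o(1)$ there are at most $m/2$ of them. With probability at least
$1-e(\Gamma)4^m\exp(-2m)=1-o(1)$, there is an edge between any two sets of size at
least $m/(2c)$ which lie in adjacent classes.

Fix an outcome with both properties, and form $J$ by deleting a vertex from each
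cycle of length at most $t$. In any $c$-colouring of $J$, each class has at
least $m/(2c)$ vertices of some one colour. Since $\chi(\Gamma)>c$, this colour
is the same for two adjacent classes, and so $J$ has a monochromatic edge.
\end{proof}

\subsection{Notation}
From now on $H$ is fixed, $r:=\chi(H)\ge3$ and $t:=|H|$. The host graph $G$ has
vertex set $V$ and order $n$, and $\mu(A):=|A|/n$ for $A\subseteq V$. We write
$u\sim v$ for adjacency in $G$, and $N(v_1,\dots,v_k)$ for the common
neighbourhood in $G$, which is $V$ when $k=0$. These always refer to $G$, even
when a subgraph is under discussion. An \emph{arc} of a graph is an ordered
pair $(x,y)$ such that $xy$ is an edge. A list of vertices is a \emph{clique}
if every two of its entries are adjacent.

\section{Shift-Hajnal graphs}\label{sec:shift}

This section is devoted to the lower bounds.

\begin{prop}\label{prop:lower}
The following hold.
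\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta_\chi(H)\ge\theta(H)$.
\item If $\cM(H)$ contains no forest, then $\delta_\chi(H)\ge\pi(H)$.
\item If $H$ is not $r$-near-acyclic, then $\delta_\chi(H)\ge\lambda(H)$.
\end{enumerate}
\end{prop}

Parts (a) and (b) use the constructions of~\cite{ABGKM} unchanged. For (c), the
following lemma takes over the role of the sphere and its caps. We use the shift
graphs of Erd\H{o}s and Hajnal~\cite{EH}, which have long been known to be
nearly bipartite~\cite{EHS}. The sets attached to them in~\cite{GW} have density
exponentially small in $t$. We need density close to $\frac12$, and obtain it
by the familiar device of locating the maximum in a random ordering.

\begin{lemma}\label{lem:shift}
For all $c\in\NN$ and $\nu>0$ there are a graph $J$ of girth greater than $t$
with $\chi(J)>c$, a non-empty finite set $\Omega$, and sets
$\Omega_v\subseteq\Omega$ for $v\in V(J)$, such that
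\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Omega_v|\ge(\frac12-\nu)|\Omega|$ for every $v$;
\item $\Omega_u\cap\Omega_v=\emptyset$ whenever $u$ and $v$ are joined by a walk
of odd length at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (i) and (ii) pull back along homomorphisms. By Lemma~\ref{lem:girth},
we may therefore ignore the requirement on the girth.

Fix an even integer $k>\max\{2t,t/\nu\}$. The \emph{shift graph} has as vertices
the increasing sequences of length $k$ in $\{1,\dots,M\}$, and joins
$(a_1,\dots,a_k)$ to $(a_2,\dots,a_{k+1})$ whenever $a_1<\dots<a_{k+1}$. By
Ramsey's theorem~\cite{Ram}, if $M$ is large then every $c$-colouring of the
$k$-subsets of $\{1,\dots,M\}$ is constant on the $k$-subsets of some
$(k+1)$-set. This gives a monochromatic edge, so the chromatic number
exceeds~$c$.

Let $\Omega$ be the set of permutations of $\{1,\dots,M\}$. For
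$\sigma\in\Omega$, the \emph{peak} of a vertex $v=(a_1,\dots,a_k)$ is the entry
$a_p$ for which $\sigma(a_p)$ is largest. Put $\sigma$ in $\Omega_v$ if the
position $p$ of the peak is even and $t<p\le k-t$. For a random $\sigma$ the
position is uniform, so $|\Omega_v|=(\frac12-\frac tk)|\Omega|$, which
gives~(i).

Suppose that $\sigma\in\Omega_u\cap\Omega_v$, and that a walk of odd length at
most $t$ joins $u$ to $v$. A step of the walk moves every entry by one position,
and can lose only the first or the last entry. Hence the peak of $u$ survives
the walk, and is an entry of $v$ in an odd position. In the same way, the peak
of $v$ is an entry of $u$. The two peaks are therefore equal. But the peak of
$v$ has an even position in $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $c\in\NN$ and $\nu>0$, and take $J$, $\Omega$ and the sets $\Omega_v$ from
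Lemma~\ref{lem:shift}. Each graph $G$ below contains $J$, and so has $\chi(G)>c$.

For (a) and (b), add to $J$ a further $s$ independent sets of size $|J|$, and
join every two of the $s+1$ parts completely. Then
$\delta(G)\ge\frac{s}{s+1}n$. If $H\subseteq G$, then $H$ splits into $s$
independent sets and a forest. For $s=r-3$ this contradicts $\chi(H)=r$, and for
$s=r-2$ it puts a forest in $\cM(H)$.

For (c), let $m\ge|J|/\nu$ be a multiple of $|\Omega|$. Add to $J$ disjoint
independent sets $X$, $W$ and $Y_1,\dots,Y_{r-3}$, where $|X|=m$ and the others
have size $2m$. Label the vertices of $W$ with elements of $\Omega$, using each
equally often. Join each $v\in V(J)$ to the vertices of $W$ with labels in
$\Omega_v$, join $X$ completely to $W$, and join each $Y_i$ to all the vertices
outside it. Then $n\ge(2r-3)m$. By (i), every vertex is non-adjacent to at most
$(2+2\nu)m+|J|\le(2+3\nu)m$ vertices, itself included. Thus
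$\delta(G)\ge(\lambda(H)-\nu)n$.

Suppose that $H\subseteq G$. Set $U_i:=V(H)\cap Y_i$ for $i\le r-3$, and
$U_{r-2}:=V(H)\cap W$. The rest of $H$ is a forest, since $J$ has girth greater
than $t$ and the vertices of $X$ are isolated in $G[V(J)\cup X]$. Two vertices
in opposite colour classes of one of its components are joined by a path in $J$
of odd length less than $t$. By (ii), they have no common neighbour in $W$.
Hence $H$ is $r$-near-acyclic. As $c$ and $\nu$ were arbitrary, the proposition
follows.
\end{proof}

\section{Folded forests}\label{sec:fold}

We now turn the assumption that $G$ is $H$-free into a statement about
individual edges of~$G$.

\begin{definition}[Folding]\label{def:fold}
Let $F$ be a non-empty induced forest in $H$, with components
$T_1,\dots,T_\ell$, and let $R:=V(H)\setminus V(F)$. Denote the colour classes
of $T_j$ by $T_j^+$ and $T_j^-$, named once and for all so that
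$T_j^+\ne\emptyset$. Given arcs $e_j=(x_j,y_j)$ of $G$ for $1\le j\le\ell$, not
necessarily distinct, and a map $\varphi\colon R\to V$, consider the conditions
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\varphi(u)\sim\varphi(v)$, for each edge $uv$ of $H[R]$;
\item $\varphi(u)\sim x_j$, for each $j$ and each $u\in R$ with a neighbour in
$T_j^+$;
\item $\varphi(u)\sim y_j$, for each $j$ and each $u\in R$ with a neighbour in
$T_j^-$.
\end{enumerate}
Let $p_F(e_1,\dots,e_\ell)$ be the probability that a uniformly random $\varphi$
satisfies all of them.
\end{definition}

The conditions say that $\varphi$ extends to a homomorphism $H\to G$ which sends
$T_j^+$ to $x_j$ and $T_j^-$ to $y_j$.

\begin{prop}\label{prop:fold}
Let $0<\eps<1$ and $K:=2^{t+4}t^2/\eps$. Every $H$-free graph $G$ has a spanning
subgraph $G'$ with $\chi(G)\le K\chi(G')$ such that
\[
 p_F(e_1,\dots,e_\ell)\le\eps
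\]
for every non-empty induced forest $F$ in $H$ and all arcs $e_1,\dots,e_\ell$ of
$G'$.
\end{prop}

The idea is that each embedding of $H[R]$ fails to extend to $H$ because the
arcs available to one of the trees form a sparse set. We delete the arcs which
often belong to that set.

\begin{proof}
If $n\le K$, let $G'$ have no edges. Assume then that $n>K$.

Call a pair $(P,Q)$ of subsets of $V$, which may overlap, \emph{thick} if there
are non-empty $P'\subseteq P$ and $Q'\subseteq Q$ such that each vertex of $P'$
has at least $t$ neighbours in $Q'$, and each vertex of $Q'$ has at least $t$
neighbours in $P'$. Otherwise call it \emph{thin}. If $(P,Q)$ is thin, then
\begin{equation}\label{eq:thin}
 \text{every $U\subseteq V$ spans at most $2t|U|$ arcs of $G$ in $P\times Q$.}
\end{equation}
Indeed, starting from $P\cap U$ and $Q\cap U$, we can keep removing from one set
a vertex with fewer than $t$ neighbours in the other, until one set is empty.
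There are at most $2|U|$ steps, and each destroys fewer than $t$ arcs.

Fix $F$, and suppose that $\varphi\colon R\to V$ is injective and satisfies (F1).
Let $P_j$ be the set of vertices adjacent to $\varphi(u)$ for every $u\in R$
with a neighbour in $T_j^+$, and define $Q_j$ likewise from $T_j^-$. Some pair
$(P_j,Q_j)$ is thin. Otherwise we could embed the trees greedily, one vertex at
a time, with $T_j^+$ in $P_j'$ and $T_j^-$ in $Q_j'$: each vertex has at least
$t$ candidates, and fewer than $t$ vertices are already in use. This would extend
$\varphi$ to a copy of $H$. Choose a thin pair $(P_j,Q_j)$, and let $D(\varphi)$
be the set of arcs of $G$ in $P_j\times Q_j$. For all other maps $\varphi$, set
$D(\varphi):=\emptyset$.

Now let $\varphi$ be uniformly random, and call an arc $e$ \emph{bad for $F$} if
$\Prob\big(e\in D(\varphi)\big)>\eps/(2t)$. Taking expectations
in~\eqref{eq:thin} shows that every $U\subseteq V$ spans at most $4t^2|U|/\eps$
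arcs which are bad for~$F$. Let $G''$ be the spanning subgraph formed by the
edges which have an orientation that is bad for some $F$, and let $G'$ consist
of the remaining edges. There are at most $2^t$ choices of $F$, so every
subgraph of $G''$ has average degree at most $K/2$. Hence
$\chi(G'')\le K/2+1\le K$, and the product colouring gives
$\chi(G)\le K\chi(G')$.

Finally, let $e_1,\dots,e_\ell$ be arcs of $G'$. If $\varphi$ is injective and
satisfies (F1)--(F3), then $e_j\in P_j\times Q_j$ for every $j$, and so
$e_j\in D(\varphi)$ for some $j$. Since $\varphi$ fails to be injective with
probability at most $t^2/n$, we obtain
\[
 p_F(e_1,\dots,e_\ell)\le\frac{t^2}{n}+\ell\cdot\frac{\eps}{2t}\le\eps.\qedhere
\]
\end{proof}

\section{The orthogonality argument}\label{sec:orth}

The ends of an edge may have disjoint neighbourhoods, however large the
chromatic number is. We show here that, for a suitable random edge, no set
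chosen in advance can tell them apart.

\begin{definition}[Balanced arc]
A random arc $(x,y)$ of $G$, with any distribution, is \emph{$\eps$-balanced}
if, for every fixed $A\subseteq V$,
\[
 \Exp\,\big|\mu\big(A\cap N(x)\big)-\mu\big(A\cap N(y)\big)\big|\le\eps .
\]
\end{definition}

\begin{prop}\label{prop:balanced}
Let $\eps>0$ and $L:=\lceil2/\eps^2\rceil$. If $G'$ is a subgraph of $G$ with
$\chi(G')>(2L+1)^L$, then there is an $\eps$-balanced random arc of $G$ which
takes its values among the arcs of $G'$.
\end{prop}

\begin{proof}
For real functions on $V$, put
$\langle f,g\rangle:=\frac1n\sum_{v\in V}f(v)g(v)$. We choose arcs
$(x_1,y_1),\dots,(x_L,y_L)$ of $G'$ in turn, so that the functions
$f_i:=\one_{N(x_i)}-\one_{N(y_i)}$ are almost orthogonal. Given
$f_1,\dots,f_{i-1}$, colour each vertex $v$ with the list of integers
\[
 \big\lfloor L\langle\one_{N(v)},f_j\rangle\big\rfloor\in\{-L,\dots,L\},
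 \qquad 1\le j<i .
\]
This uses fewer than $\chi(G')$ colours, so some edge $x_iy_i$ of $G'$ is
monochromatic. It satisfies $|\langle f_i,f_j\rangle|\le1/L$ for all $j<i$.

Given $A\subseteq V$, let $s_i\in\{-1,1\}$ be the sign of
$\langle f_i,\one_A\rangle$. All of $\|\one_A\|,\|f_1\|,\dots,\|f_L\|$ are at
most~$1$, so the Cauchy--Schwarz inequality gives
\[
 \sum_{i=1}^L|\langle f_i,\one_A\rangle|
 =\Big\langle\sum_{i=1}^Ls_if_i,\,\one_A\Big\rangle
 \le\Big\|\sum_{i=1}^Ls_if_i\Big\|
 \le\sqrt{L+L^2\cdot\tfrac1L}\le\eps L .
\]
Thus $(x_i,y_i)$ is $\eps$-balanced when $i$ is uniform in $\{1,\dots,L\}$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove the upper bounds, which we do in the following quantitative
form.

\begin{theorem}\label{thm:upper}
Let $d:=\theta(H)$ if $H$ is $r$-near-acyclic, let $d:=\lambda(H)$ if it is not
but $\cM(H)$ contains a forest, and let $d:=\pi(H)$ otherwise. There is a
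constant $c=c(H)$ such that, for $0<\gamma\le\frac12$, every $H$-free graph $G$
with $\delta(G)\ge(d+\gamma)n$ has $\chi(G)\le\exp(\gamma^{-c})$.
\end{theorem}

The case $H=C_5$, where $d=0$, shows the method. Let $F$ consist of an edge and
an isolated vertex, and let $e_1$ and $e_2$ be independent copies of an
$\eps$-balanced arc of $G'$. Then
$p_F(e_1,e_2)=\mu\big(N(x_1,x_2)\big)\,\mu\big(N(y_1,x_2)\big)\le\eps$.
Exchanging $y_1$ for $x_1$ alters the expectation by at most~$\eps$, and by
convexity $\Exp\,\mu\big(N(x_1,x_2)\big)^2\ge\gamma^4$. This is impossible if
$2\eps<\gamma^4$.

In general, let $e=(x,y)$ be a random arc, and let $z_1,\dots,z_{r-1}$ be
uniformly random vertices of $G$, independent of $e$ and of each other. We shall
need three events:
\begin{align*}
 \cE_1:&\quad(x,z_1,\dots,z_{r-1})\text{ is a clique};\\
 \cE_2:&\quad(x,y,z_1,\dots,z_{r-2})\text{ is a clique};\\
 \cE_3:&\quad(x,y,z_1,\dots,z_{r-3})\text{ and }(x,z_1,\dots,z_{r-2})
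 \text{ are both cliques}.
\end{align*}

\begin{lemma}\label{lem:rare}
Let $0<\alpha<1$ and $\eps:=\alpha^{t^r}/(2t^2)$. Let $G$ be $H$-free, let $G'$
be given by Proposition~\ref{prop:fold}, and let $e$ be an $\eps$-balanced random
arc with values in $G'$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Prob(\cE_1)\le\alpha$;
\item $\Prob(\cE_2)\le\alpha$ if $\cM(H)$ contains a forest;
\item $\Prob(\cE_3)\le\alpha$ if $H$ is $r$-near-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ independent copies of each of the $r$ variables $e,z_1,\dots,z_{r-1}$.
By Fact~\ref{fact:copies}, it is enough to show in each case that the
corresponding event $\cE_i^*$ has probability at most~$2t^2\eps$.

For (a), let $V(F),U_1,\dots,U_{r-1}$ be the classes of a proper $r$-colouring of
$H$. For (b) and (c), use a partition~\eqref{eq:partition} which witnesses the
hypothesis. Give each component $T_j$ of $F$ its own copy $e_j=(x_j,y_j)$ of
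$e$, and give each $u\in U_i$ its own copy $\varphi(u)$ of $z_i$. The map
$\varphi$ is uniformly random and independent of the arcs, so by
Proposition~\ref{prop:fold},
\begin{equation}\label{eq:small}
 \Prob\big(\text{(F1)--(F3) all hold}\big)\le\eps .
\end{equation}
In case (a) every $T_j^-$ is empty, and $\cE_1^*$ implies (F1)--(F3). In case (b),
$\cE_2^*$ implies (F1)--(F3). This proves (a) and (b).

In case (c), the event $\cE_3^*$ implies all the conditions except those of the
form $\varphi(u)\sim y_j$ with $u\in U_{r-2}$. We replace these, one at a time,
by $\varphi(u)\sim x_j$. Consider the step for the pair $(u,j)$, and fix all the
variables other than $\varphi(u)$ and $e_j$. The vertex $u$ has a neighbour in
$T_j^-$, and hence none in $T_j^+$. So the condition being replaced is the only
one which involves both $\varphi(u)$ and $e_j$. The other conditions therefore
amount to $\varphi(u)\in A$ and $e_j\in B$, for some fixed set $A$ of vertices
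and some fixed set $B$ of arcs. The replacement changes the probability that all
the conditions hold by
\[
 \Exp\Big[\one_{e_j\in B}\Big(\mu\big(A\cap N(x_j)\big)
 -\mu\big(A\cap N(y_j)\big)\Big)\Big]\le\eps ,
\]
since $e_j$ is $\eps$-balanced. Averaging over the fixed variables, we see that
each step increases the probability by at most $\eps$. There are at most $t^2$
steps, and $\cE_3^*$ implies the final list of conditions.
By~\eqref{eq:small}, we have $\Prob(\cE_3^*)\le\eps+t^2\eps\le2t^2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $\alpha:=\gamma^{r-1}/2$ and $\eps:=\alpha^{t^r}/(2t^2)$, and let $K$ and $L$
be as in Propositions~\ref{prop:fold} and~\ref{prop:balanced}. We claim that
$\chi(G)\le K(2L+1)^L$. This suffices, because $K$ and $L$ are bounded by
polynomials in $1/\gamma$ which depend only on $H$.

Suppose that the claim fails. Proposition~\ref{prop:fold} gives a subgraph $G'$
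with $\chi(G')>(2L+1)^L$, and Proposition~\ref{prop:balanced} gives an
$\eps$-balanced arc $e=(x,y)$ with values in $G'$. Thus Lemma~\ref{lem:rare}
applies. Let $\rho:=1-d-\gamma$. Each vertex is non-adjacent to at most $\rho n$
vertices, so
\begin{equation}\label{eq:greedy}
 \mu\big(N(v_1,\dots,v_k)\big)\ge1-k\rho\qquad\text{for all }v_1,\dots,v_k\in V.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $d=\pi(H)$, so that $\rho=\frac1{r-1}-\gamma$.
\smallskip

Reveal $e,z_1,\dots,z_{r-1}$ in order. The event $\cE_1$ requires each $z_i$ to
be adjacent to at most $r-1$ earlier vertices, which by~\eqref{eq:greedy} happens
with conditional probability at least $\gamma$. Hence
$\Prob(\cE_1)\ge\gamma^{r-1}>\alpha$, contrary to Lemma~\ref{lem:rare}(a).

\medskip
\noindent\textbf{Case 2:} $d=\theta(H)$, so that $\rho=\frac1{r-2}-\gamma$.
\smallskip

The event $\cE_3$ requires that $z_i\in N(x,y,z_1,\dots,z_{i-1})$ for
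$i\le r-3$, and that $z_{r-2}\in N(x,z_1,\dots,z_{r-3})$. Each of these is a
common neighbourhood of at most $r-2$ vertices. Hence
$\Prob(\cE_3)\ge\gamma^{r-2}>\alpha$, contrary to Lemma~\ref{lem:rare}(c).

\medskip
\noindent\textbf{Case 3:} $d=\lambda(H)$, so that $\rho=\frac2{2r-3}-\gamma$.
\smallskip

We compare three neighbourhoods, as in the proof for the triangle in~\cite{BCT}.
Since $\rho\le\frac1{r-2}-\gamma$, the count in Case~2 still gives
$\Prob(\cE_3)\ge\gamma^{r-2}$. Write $z:=z_{r-2}$ and
$W:=N(z_1,\dots,z_{r-3})$, and let $m_{uv}:=\mu\big(W\cap N(u,v)\big)$. A vertex
of $W$ which is non-adjacent to exactly $k$ of $x,y,z$ is counted in at least
$2-k$ of $m_{xy},m_{xz},m_{yz}$. Together with~\eqref{eq:greedy}, this yields
\begin{equation}\label{eq:three}
 m_{xy}+m_{xz}+m_{yz}\ge2\mu(W)-3\rho\ge2-(2r-3)\rho\ge3\gamma .
\end{equation}

Suppose that $\cE_3$ holds. Each vertex counted by $m_{xy}$ extends
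$(x,y,z_1,\dots,z_{r-3})$ to a clique, and each vertex counted by $m_{xz}$
extends $(x,z_1,\dots,z_{r-2})$ to a clique. So Lemma~\ref{lem:rare}(b) and~(a)
give
\[
 \Exp[\one_{\cE_3}m_{xy}]\le\Prob(\cE_2)\le\alpha
 \qquad\text{and}\qquad
 \Exp[\one_{\cE_3}m_{xz}]\le\Prob(\cE_1)\le\alpha .
\]
The set $W\cap N(z)$ is independent of $e$, and $e$ is $\eps$-balanced. Hence
$\Exp\,|m_{yz}-m_{xz}|\le\eps$, and so
$\Exp[\one_{\cE_3}m_{yz}]\le\alpha+\eps\le2\alpha$. Multiplying~\eqref{eq:three}
by $\one_{\cE_3}$ and taking expectations, we obtain
\[
 3\gamma^{r-1}\le3\gamma\,\Prob(\cE_3)\le4\alpha=2\gamma^{r-1},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each of the three cases, Proposition~\ref{prop:lower} shows that
$\delta_\chi(H)$ is at least the stated value. Theorem~\ref{thm:upper}, with
$\gamma$ arbitrarily small, shows that it is at most that value.
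\end{proof}

\section{Open questions}\label{sec:open}

The constant $K$ in Proposition~\ref{prop:fold} is linear in $1/\eps$, so the
exponential in Theorem~\ref{thm:upper} comes entirely from the colouring in
Proposition~\ref{prop:balanced}. For the triangle far more is true: Brandt and
Thomass\'e~\cite{BT} showed that four colours suffice whenever $\delta(G)>n/3$.
We do not know whether the exponential can always be avoided.

\begin{prob}
Is it true, for every $H$, that the $H$-free graphs $G$ with
$\delta(G)\ge(\delta_\chi(H)+\gamma)|G|$ have chromatic number bounded by a
polynomial in $1/\gamma$?
\end{prob}

\end{document}
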